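\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ot}{\otimes}
\newcommand{\field}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Upoly}{U^{\mathrm{poly}}}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\kk}{\mathsf k}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[Symmetric pairs for arbitrary Nichols algebras]
{Symmetric pairs and universal $K$-matrices for arbitrary Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

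\begin{abstract}
We develop the theory of quantum symmetric pairs for the double of an arbitrary Nichols algebra over an arbitrary base Hopf algebra. The input is a coideal subalgebra of the base and one morphism of Hopf bimodules. No root system, Satake diagram or involution is needed. The input determines a star product on a partial bosonization, for which we find closed formulas and defining relations. We prove that these star products and their characters classify the coideal subalgebras with an Iwasawa decomposition, and that such a decomposition exists precisely when a quasi $K$-matrix does.

We then prove an induction theorem for the reflection equation: a universal $K$-matrix of the base extends to the double of every Nichols algebra which is self-dual with respect to it. For finite dimensional Nichols algebras over factorizable Hopf algebras, the star product yields an invertible module category. This applies to the finite dimensional Fomin--Kirillov algebras of $S_3$, $S_4$ and $S_5$.
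\end{abstract}
\maketitle

\section{Introduction}

\subsection{Nichols algebras and their doubles}
Every Yetter--Drinfeld module $V$ over a Hopf algebra $H$ has a Nichols algebra $\Bf(V)$, see \cite{HS}. Two Nichols algebras in duality combine into a Hopf algebra
\[
U\cong U^-\ot H\ot U^+,
\]
which we call the double \cite{Maj,Mas}. Abelian group algebras $H$ lead to quantum groups, quantum supergroups and their relatives of diagonal type. Other bases are needed for the parabolic triangular decompositions of quantum groups, and for Nichols algebras of nonabelian groups such as those of Fomin and Kirillov \cite{FK}. In all cases, a braiding for $H$ and a sum over dual bases of $U^\pm$ produce a universal $R$-matrix for $U$. This paper establishes the corresponding construction for the reflection equation.

\subsection{Quantum symmetric pairs}
G.~Letzter quantized the symmetric subalgebras of a semisimple Lie algebra $\mathfrak g$ as coideal subalgebras of $U_q(\mathfrak g)$ \cite{L99,L02}; see \cite{K14} for the Kac--Moody case. Their structure rests on a quantum Iwasawa decomposition. Their quasi $K$-matrices, discovered by H.~Bao and W.~Wang \cite{BW}, lead to universal solutions of the reflection equation \cite{BK,K20,AV}.

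S.~Kolb and M.~Yakimov extended the quasi-split part of this theory to Nichols algebras of diagonal type \cite{KY20}. They described the coideal subalgebra by a star product and obtained the quasi $K$-matrix from the quasi $R$-matrix. They also proposed an intrinsic theory over a general base, starting from an involution of the base and an isomorphism of two Yetter--Drinfeld modules \cite[Section 1.3]{KY20}. Their later papers \cite{KY21,KY26} treat all generalized Satake diagrams for Drinfeld--Jimbo quantum groups, using Lusztig's automorphisms. The proposal leads to two general problems.

\medskip
\noindent{\bf Problem I.} Construct and classify the coideal subalgebras with an Iwasawa decomposition in the double of an arbitrary Nichols algebra.

\medskip
\noindent{\bf Problem II.} Construct their universal $K$-matrices, and determine what remains when the Iwasawa decomposition fails.

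\subsection{Goal of this paper}
We solve both problems, over any field. We assume that $H=\bigoplus_{d\in\Z}H_d$ is an algebra grading by subcoalgebras, and that the generating spaces $V=V^-$ and $V^+$ of $U^\mp$ are comodules over $H_{-1}$. This grading replaces the split torus of the classical Iwasawa decomposition. It exists in the examples coming from quantum groups, and it can always be arranged by adjoining a central grouplike element. We consider coideal subalgebras whose intersection with $H$ lies in $H_0$. Unlike \cite{KY20}, we do not treat pre-Nichols algebras.

\subsection{Star products and Iwasawa decompositions}
A \emph{boundary datum} $(A,\varphi)$ consists of a right coideal subalgebra $A\subseteq H_0$ and a morphism $\varphi:VA\to V^+A$ of $A$-bimodules and right $H$-comodules. Its \emph{Wick algebra} $W$ is the subalgebra of the Heisenberg double generated by $A$ and the elements $v+\varphi(v)$ for $v\in V$.

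\medskip
\noindent{\bf Theorem A.} (Theorems \ref{thm:PBW} and \ref{thm:rel}) \textit{For every boundary datum, $W$ is a right $U$-comodule algebra, canonically isomorphic to $U^-A$ with a short star product. Its defining relations are the Wick ordered relations of $\Bf(V)$.}

\medskip
Let $s:V\to\field$ be $A$-linear, and let $B_{\varphi,s}\subseteq U$ be generated by $A$ and the elements $v+\varphi(v)+s(v_{(0)})v_{(1)}$. The map $\varphi$ determines a bilinear form $\beta_\field$ on $V$. Using the braided coproduct of the tensor algebra, define functionals $a_n$ on $V^{\ot n}$ by
\begin{equation}\label{eq:scalar}
a_0=1,\quad a_1=s,\quad a_{n+1}=a_n\ot s-(a_{n-1}\ot\beta_\field)(\Delta_{n-1,1}\ot1).
\end{equation}
We call $s$ \emph{admissible} if these functionals vanish on a set of homogeneous defining relations of $\Bf(V)$. Set $P^+=HU^+$.

\medskip
\noindent{\bf Theorem B.} (Theorem \ref{thm:class}) \textit{The right coideal subalgebras $B\subseteq U$ with $B\cap P^+=A$ and $V\subseteq B+P^+$ are precisely the algebras $B_{\varphi,s}$ with $s$ admissible. The pair $(\varphi,s)$ is unique, $B\cong W$, and there is an Iwasawa decomposition $B\ot_AP^+\cong U$. If $H$ is faithfully flat over $A$, then every $B$ with $B\cap H=A$ and such a decomposition occurs.}

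\subsection{Universal $K$-matrices}
Let $\psi:W\to U^-A$ be the isomorphism of Theorem A. As in \cite{KY20}, we apply $\psi^{-1}$ to the first leg of the quasi $R$-matrix.

\medskip
\noindent{\bf Theorem C.} (Theorem \ref{thm:quasiK}) \textit{For every boundary datum the resulting series is a quasi $K$-matrix for $W$. The generators of $B_{\varphi,s}$ admit a quasi $K$-matrix if and only if $s$ is admissible.}

\medskip
Now suppose that the base carries a braiding, a braided autoequivalence $\theta$, and a $\theta$-twisted universal $K$-matrix $\kk$ for $A$. Given an isomorphism $V^\theta\cong V^+$, take for $\varphi$ the value of $\kk$ on $V$. Section \ref{sec:base} states these assumptions precisely.

\medskip
\noindent{\bf Theorem D.} (Theorem \ref{thm:K}) \textit{The functor $\theta$ extends to a functor $\sigma$ on $U$-modules which exchanges $U^+$ and $U^-$, and $\kk$ extends to a $\sigma$-twisted universal $K$-matrix for $W$. No admissibility condition is needed.}

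\medskip
\noindent{\bf Theorem E.} (Theorem \ref{thm:inv}) \textit{Over an algebraically closed field of characteristic zero, suppose in addition that the base is a finite dimensional factorizable Hopf algebra and that $\dim\Bf(V)<\infty$. Then the finite dimensional $W$-modules form an invertible module category over the representations of the double.}

\medskip
For instance, Theorem D applies to every self-dual finite dimensional module over every ribbon Hopf algebra. For the Fomin--Kirillov algebras this choice of boundary datum has no admissible $s$, but Theorems A and D still hold, as does Theorem E in the finite dimensional cases. Thus the comodule algebra $W$ is the basic object, and coideal subalgebras correspond to its characters.

\subsection{Relation to earlier work}
The Heisenberg double, the map $\psi$ and the formula for the quasi $K$-matrix are taken from \cite{KY20,KY21,KY26}. For $U_q(\mathfrak g)$, shortness and the formula for right multiplication are proved in \cite{KY26}. The projections in Section \ref{sec:weights} go back to \cite{L02}, and twisting coideal subalgebras by characters appears in \cite{HK}. Wick products for Yang--Baxter operators are known in operator algebra theory \cite{BS,Kr}.

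A product similar to the star product exists on any Hopf algebra with a Hopf self-pairing \cite{CLPRW}, see also \cite{Xi}. It realizes quasi-split quantum symmetric and supersymmetric pairs \cite{CLPRW,CRZ}. Our base need not be paired with itself. A different general source of $K$-matrices is the reflective center of \cite{LWY}. The main tools here are a sliding identity for $\varphi$ and the verification of $K$-matrix identities on a single Fock space.

\section{The double of a Nichols algebra}

\subsection{The setting}\label{sec:setting}
Let $H$ be a Hopf algebra with bijective antipode over a field $\field$. Assume that $H=\bigoplus_{d\in\Z}H_d$ is an algebra grading and that each $H_d$ is a subcoalgebra. Then $S(H_d)=H_{-d}$.

A half-braiding on a left $H$-module $V$ is a natural family of $H$-linear isomorphisms $\gamma_X:X\ot V\to V\ot X$ with $\gamma_{X\ot Y}=(\gamma_X\ot1)(1\ot\gamma_Y)$. Equivalently, $\gamma_X(x\ot v)=v_{(0)}\ot v_{(1)}x$ for a Yetter--Drinfeld coaction. We fix a finite dimensional $V$ with two half-braidings $\gamma$ and $\gamma'$, with coefficients in $H_{-1}$ and $H_1$ respectively, such that
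\[
c:=\gamma_V=(\gamma'_V)^{-1}.
\]
If no grading is given, replace $H$ by $H\ot\field[t^{\pm1}]$, let $t$ act trivially on $V$, and replace $\gamma,\gamma'$ by $t^{-1}\gamma,t\gamma'$.

Let $V^+$ be the dual module, with evaluation $\lambda:V\ot V^+\to\field$. It carries the half-braiding $\gamma^+$ dual to $\gamma'$, which has coefficients in $H_{-1}$ and is defined by
\begin{equation}\label{eq:dual}
(\lambda\ot1)(1\ot\gamma^+_X)(\gamma'_X\ot1)=1\ot\lambda .
\end{equation}

Let $S_n=\sum_wc_w$ be the braided symmetrizer on $V^{\ot n}$ and $I_n=\ker S_n$. The Nichols algebra is $\Bf(V)=\bigoplus_n\Bf_n$ with $\Bf_n=V^{\ot n}/I_n$. We write $m$ for its product and $\Delta_{i,j}$ for the components of the braided coproduct, both on $\Bf(V)$ and on the tensor algebra. Thus $\Delta_{i,j}$ is the sum over all ways of moving $i$ letters to the front by means of $c$. The symmetrizer of $c^{-1}$ equals $S_nc_{w_0}^{-1}=c_{w_0}^{-1}S_n$. It therefore has the same kernel and image as $S_n$, and both are stable under $c_{w_0}^{\pm1}$.

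We will use maps $f_X:X\ot V\to X$ and $\delta_X:X\to V\ot X$, and we omit identity factors by the following convention.
\begin{itemize}
\item $f_X$ absorbs the copy of $V$ immediately to the right of $X$.
\item $\gamma_X$ and $\gamma'_X$ move that copy to the left of $X$.
\item $\delta_X$ creates a copy of $V$ immediately to the left of $X$.
\end{itemize}
Likewise, a map $M\ot V^{\ot n}\to M$ absorbs the $n$ copies of $V$ following $M$.

\begin{defi}\label{def:triple}
Let $p',p\in\{0,1\}$. A triple of type $(p',p)$ is an $H$-module $X$ with $H$-linear maps $f:X\ot V\to X$ and $\delta:X\to V\ot X$ such that
\begin{equation}\label{eq:cross}
\delta f-f\delta=p'\gamma'_X-p\gamma_X,
\end{equation}
and such that $f^n(X\ot I_n)=0$ and $\delta^n(X)\subseteq\operatorname{Im}S_n\ot X$ for all $n$.
\end{defi}

For such a triple define $\delta_n:X\to\Bf_n\ot X$ by $S_n\delta_n=\delta^n$. Then $\Delta_{i,j}\delta_{i+j}=\delta_j\delta_i$. Set
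\[
\partial=(\gamma'_X)^{-1}\delta:X\to X\ot V,\qquad e=(1\ot\lambda)(\partial\ot1):X\ot V^+\to X.
\]
Naturality gives $\delta^n=(\gamma'_X)^nc_{w_0}^{-1}\partial^n$. Hence the condition on $\delta^n$ says that $e$ satisfies the relations of the Nichols algebra of $V^+$. For type $(1,1)$, relation \eqref{eq:cross} reads
\begin{equation}\label{eq:cross2}
\partial f-(f\ot1)(1\ot c)(\partial\ot1)=\id-(\gamma'_X)^{-1}\gamma_X .
\end{equation}
The last term has coefficients in $H_{-2}$.

The \emph{double} $U$ is the algebra generated by $H$, $V^-=V$ and $V^+$ whose modules are the triples of type $(1,1)$. Here $vx=f(x\ot v)$ and $\xi x=e(x\ot\xi)$. It is a Hopf algebra with
\[
hv=(h_{(2)}\cdot v)h_{(1)},\qquad\Delta(v)=v_{(0)}\ot v_{(1)}+1\ot v\qquad(v\in V^\pm,\ h\in H).
\]
We use the following standard fact \cite{Maj,Mas}, see also \cite{BB}. The subalgebras $U^\pm$ generated by $V^\pm$ have exactly the Nichols relations, and multiplication $U^-\ot H\ot U^+\to U$ is bijective. With our conventions, $v_1\ot\dots\ot v_n\in\Bf_n$ corresponds to $v_n\cdots v_1\in U^-_n$.

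Tensor products of modules are given by
\begin{equation}\label{eq:tensor}
f_{X\ot Y}=f_Y+f_X\gamma_Y,\qquad\delta_{X\ot Y}=\delta_X+\gamma'_X\delta_Y .
\end{equation}
If $X$ has type $(1,1)$ and $Y$ has type $(p',1)$, then \eqref{eq:tensor} defines a triple of type $(p',1)$. Indeed, the mixed commutators vanish by naturality, and the remaining two sum to $(\gamma'_X-\gamma_X)\gamma_Y+\gamma'_X(p'\gamma'_Y-\gamma_Y)$. The Nichols relations hold because $HU^\pm$ are Hopf algebras.

We write $\cO$ for the category of $U$-modules on which $\delta$ is locally nilpotent.

\begin{lem}\label{lem:comm}
In a triple of type $(p',p)$ we have
\begin{align}
\delta f^n-f^n\delta&=p'\gamma'f^{n-1}\Delta_{n-1,1}-pf^{n-1}\gamma\Delta_{1,n-1},\label{eq:F}\\
\delta_nf-f\delta_n&=m(p'\delta_{n-1}\gamma'-p\gamma\delta_{n-1}).\label{eq:D}
\end{align}
\end{lem}
\begin{proof}
The left hand side of \eqref{eq:F} is $\sum_if^{n-i}(p'\gamma'-p\gamma)f^{i-1}$. By naturality, $f^{n-i}\gamma'f^{i-1}$ is $\gamma'f^{n-1}$ preceded by moving the $i$-th letter to the end. Similarly, $f^{n-i}\gamma f^{i-1}$ is $f^{n-1}\gamma$ preceded by moving it to the front. Both moves use $c$, and summation gives \eqref{eq:F}. In the same way,
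\[
\delta^nf-f\delta^n=p'\sum_i(c_{i-1}\cdots c_1)\delta^{n-1}\gamma'-p\sum_i(c_i\cdots c_{n-1})\gamma\delta^{n-1}.
\]
Now use $S_n=\sum_i(c_{i-1}\cdots c_1)(1\ot S_{n-1})=\sum_i(c_i\cdots c_{n-1})(S_{n-1}\ot1)$.
\end{proof}

\subsection{Weights and the Heisenberg double}\label{sec:weights}
We say that $U^-_iH_dU^+_j$ has bidegree $(i,j)$ and \emph{weight} $i+j-d$. Let $U[n]$ be the component of weight $n$, with projection $\pr_n$. The coproduct satisfies
\begin{equation}\label{eq:cop}
\Delta(U^-_iH_dU^+_j)\subseteq\sum_{i',j'}U^-_{i'}H_dU^+_{j'}\ot U^-_{i-i'}H_{d-i'-j'}U^+_{j-j'}.
\end{equation}
Hence $\Delta(U[n])\subseteq U\ot U[n]$, and
\begin{equation}\label{eq:pr}
\pr_n=(\id\ot\vep\,\pr_n)\Delta .
\end{equation}
In particular, every right coideal of $U$ is graded by weight.

By \eqref{eq:cross2} the space $\Upoly=\bigoplus_{d\le0}U^-H_dU^+$ is a subalgebra, in which the terms with $d<0$ form an ideal. By \eqref{eq:cop} this ideal is a right coideal. The quotient is the \emph{Heisenberg double} $\Heis$. It is a right $U$-comodule algebra, isomorphic to $U^-H_0U^+$ as a comodule. Let $\kappa:\Upoly\to\Heis$ be the projection. In $\Heis$ the last term of \eqref{eq:cross2} disappears, and so
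\begin{equation}\label{eq:short}
\Heis[n]\cdot\Heis[n']\subseteq\bigoplus_{0\le l\le\min(n,n')}\Heis[n+n'-2l].
\end{equation}
Let $\psi:\Heis\to U^-H_0$ be the projection with kernel $\Heis\cdot V^+$. It is an $H_0$-bimodule map and preserves weights.

\begin{lem}\label{lem:psi}
Let $C\subseteq\Heis$ be a subcomodule with $C\cap H_0V^+=0$. Then $\psi$ is injective on $C$, and $\psi(C)\subseteq U^-C[0]$.
\end{lem}
\begin{proof}
Let $0\neq x\in C[n]$ and suppose that $\psi(x)=0$. Choose $i$ maximal such that $x$ has a nonzero component of bidegree $(i,n-i)$. Then $i<n$. By maximality, the part of $\Delta(x)$ whose second leg has bidegree $(i,n-i-1)$ comes from this component alone, and its first leg lies in $H_0V^+$. This part is nonzero, because the coproduct component
\[
HU^+_j\to HU_1^+\ot HU^+_{j-1}
\]
is injective for a Nichols algebra. As it lies in $C\ot U$, we have a contradiction.

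Write $\psi(x)=\sum_lu_lh_l$ for a basis $\{u_l\}$ of $U^-_n$. Extend the functional $u_l^*\ot\vep$ on $U_n^-H$ by zero on the other bidegrees. Applying it to the second leg of $\Delta(x)$ gives $h_l\in C$.
\end{proof}

\section{Star products and coideal subalgebras}

\subsection{Coideal subalgebras and characters}
\begin{prop}\label{prop:char}
Right coideal subalgebras $B\subseteq U$ with $B\cap H\subseteq H_0$ correspond bijectively to pairs $(C,\chi)$, where $C\subseteq\Heis$ is a subcomodule algebra and $\chi$ is a character of $C$ which agrees with $\vep$ on $C[0]$. The correspondence is given by the mutually inverse isomorphisms $\kappa:B\to C$ and $\iota_\chi=(\chi\ot\id)\Delta:C\to B$.
\end{prop}
\begin{proof}
Let $0\neq x\in B[n]$, and let $d$ be maximal such that $x$ has a nonzero component $\sum uhu'$ in $U^-H_dU^+$. The part of $\Delta(x)$ whose second leg has total degree $n+d$ is $\sum h_{(1)}\ot uh_{(2)}u'\ne0$. Thus $B\cap H_d\neq0$, and $d=0$. Hence $B\subseteq\Upoly$ and $\kappa$ is injective on $B$. For $C=\kappa(B)$ and $\chi=\vep\kappa^{-1}$ we get $\iota_\chi\kappa=\id_B$.

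Conversely, let $(C,\chi)$ be given. Then $\iota_\chi:C\to\Upoly$ is a map of comodule algebras. For $x\in C$, formula \eqref{eq:cop} shows that the first leg of $(\id\ot\kappa)\Delta(x)$ lies in $C[0]$. Hence $\kappa\iota_\chi=\id$. The coideal $\iota_\chi(C)$ is graded by weight and $\kappa$ is injective on it, so its intersection with $H$ lies in $H_0$. Finally, $\vep\iota_\chi=\chi$.
\end{proof}

\subsection{The Wick algebra}
Let $A\subseteq H_0$ be a right coideal subalgebra. The subspaces $V^\pm A\subseteq U$ are $A$-bimodules, and they are right $H$-comodules via $va\mapsto v_{(0)}a_{(1)}\ot v_{(1)}a_{(2)}$.

\begin{defi}
A boundary datum is a pair $(A,\varphi)$, where $\varphi:VA\to V^+A$ is a morphism of $A$-bimodules and right $H$-comodules. Its Wick algebra $W\subseteq\Heis$ is the subalgebra generated by $A$ and the elements $b_v=v+\varphi(v)$ for $v\in V$.
\end{defi}

Write $\varphi(v)=\sum\xi a$ with $\xi\in V^+$ and $a\in A$. Colinearity of $\varphi$ gives
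\begin{equation}\label{eq:copb}
\Delta(b_v)=b_{v_{(0)}}\ot v_{(1)}+1\ot v+\sum a_{(1)}\ot\xi a_{(2)} .
\end{equation}
Hence $W$ is a right $U$-comodule algebra.

\begin{thm}\label{thm:PBW}
For every boundary datum and every $n$, the map $\psi:W[n]\to U^-_nA$ is bijective.
\end{thm}
\begin{proof}
Let $E=\{x+\varphi(x)\mid x\in VA\}$, which is an $A$-bimodule, and set $W_{\le n}=A+E+\dots+E^n$. By \eqref{eq:copb} we have
\[
\Delta(E^n)\subseteq E^n\ot H_{-n}+W_{\le n-1}\ot U.
\]
So \eqref{eq:pr} gives $\pr_l(W_{\le n})\subseteq W_{\le n-1}$ for $l\ne n$. Therefore $W[n]\subseteq W_{\le n}$, and \eqref{eq:short} yields $W[n]=\pr_n(E^n)$. In particular, $W[0]=A$ and $W[1]=E$. Thus $W\cap H_0V^+=0$, and Lemma \ref{lem:psi} gives injectivity. Surjectivity follows from $\psi\,\pr_n(b_{v_n}\cdots b_{v_1}a)=v_n\cdots v_1a$.
\end{proof}

Consequently $x*y=\psi(\psi^{-1}(x)\psi^{-1}(y))$ is a star product on $U^-A$ in the sense of \cite{KY20}. By \eqref{eq:short} it is short: the product of elements of degrees $n$ and $n'$ has no terms of degree below $|n-n'|$.

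\subsection{Wick formulas and defining relations}
For an $A$-module $M$ define $\Phi_M:M\ot V\to M\ot V^+$ by $\Phi_M(x\ot v)=\sum ax\ot\xi$, where $\varphi(v)=\sum\xi a$. The axioms for $\varphi$ say precisely that $\Phi_M$ is $A$-linear and that
\begin{equation}\label{eq:Phi}
\gamma^+_X\Phi_{M\ot X}=\Phi_M\gamma_X
\end{equation}
for all $H$-modules $X$. Set
\[
\beta_M=(1\ot\lambda)\Phi_{M\ot V}:M\ot V\ot V\to M.
\]
For $M=\field$ this is the bilinear form in \eqref{eq:scalar}. Equations \eqref{eq:Phi} and \eqref{eq:dual} and the naturality of $\Phi$ give
\[
\beta_M\gamma_X\gamma'_X=\lambda\gamma_X^+\Phi_{M\ot V\ot X}\gamma'_X=\lambda\gamma_X^+\gamma'_X\Phi_{M\ot X\ot V}=\lambda\Phi_{M\ot X\ot V}.
\]
This proves the \emph{sliding identity}
\begin{equation}\label{eq:slide}
\beta_{M\ot X}=\beta_M\gamma_X\gamma'_X .
\end{equation}
By naturality of $\beta$, any $A$-linear map $h:M\ot Z\to M$ therefore satisfies
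\begin{equation}\label{eq:slide2}
\beta_Mh(\gamma'_Z)^{-1}=h\beta_M\gamma_Z\qquad\text{on }M\ot V\ot Z\ot V.
\end{equation}

Given an $A$-linear map $b:M\ot V\to M$, define the \emph{Wick products} $a_n:M\ot V^{\ot n}\to M$ by $a_0=\id$, $a_1=b$ and
\begin{equation}\label{eq:W1}
b\,a_n=a_{n+1}+\beta_Ma_{n-1}(\Delta_{n-1,1}\ot1).
\end{equation}
If $M$ is a $W$-module, we take $b(x\ot v)=b_vx$.

\begin{thm}\label{thm:rel}
\begin{enumerate}
\item On a $W$-module, $a_n(x\ot v_1\ot\dots\ot v_n)=\psi^{-1}(v_n\cdots v_1)x$, and
\begin{equation}\label{eq:W2}
a_n\,b=a_{n+1}+a_{n-1}\beta_M(1\ot\Delta_{1,n-1}).
\end{equation}
\item A pair $(M,b)$ comes from a $W$-module if and only if $a_n(M\ot r)=0$ for all $r$ in a homogeneous generating set of the ideal $\bigoplus_nI_n$, where $n=\deg r$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The assertions are identities in $W$, so it suffices to check them on the module $M=\Heis$. There $b=f+g$ with $g=e\Phi_M=\beta_M(\partial\ot1)$. Relations \eqref{eq:cross2} and \eqref{eq:slide2} give
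\begin{equation}\label{eq:gf}
gf=fg\,c+\beta_M .
\end{equation}
Thus $\pr_n(b_{v_n}\cdots b_{v_1})=\psi^{-1}(v_n\cdots v_1)$ acts by the normally ordered expression
\begin{equation}\label{eq:closed}
a'_n=\sum_{i+j=n}f^jg^i\Delta_{i,j}.
\end{equation}
Now bring $gf^j$ and $g^if$ into normal order using \eqref{eq:gf}. The terms containing $\beta_M$ are, respectively,
\[
\sum_{l=1}^jf^{j-l}\beta_M\gamma_{V^{\ot(j-l)}}f^{l-1}\quad\text{and}\quad\sum_{l=1}^ig^{i-l}\beta_Mg^{l-1}(\gamma'_{V^{\ot(l-1)}})^{-1}.
\]
By \eqref{eq:slide2} they equal $\beta_Mf^{j-1}(\Delta_{j-1,1}\ot1)$ and $g^{i-1}\beta_M(1\ot\Delta_{1,i-1})$. The terms without $\beta_M$ in $ba_n'$ and in $a_n'b$ sum to $a'_{n+1}$. Coassociativity now shows that the $a'_n$ satisfy \eqref{eq:W1} and \eqref{eq:W2}. Hence $a_n'=a_n$.

(2) Let $W'$ be generated by $A$ and $V$, subject to $av=(a_{(2)}\cdot v)a_{(1)}$ and the stated relations. By (1) there is a surjection $W'\to W$. Filter $W'$ by the degree in $V$. The relation attached to $r$ has leading term $r$, so $\operatorname{gr}W'$ is a quotient of $U^-A$. By Theorem \ref{thm:PBW} the composite $U^-A\to\operatorname{gr}W'\to\operatorname{gr}W$ is bijective. Hence $W'\cong W$.
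\end{proof}

Formula \eqref{eq:closed}, applied to the module $\Heis/\Heis\cdot V^+$, is a closed formula for the star product. By \eqref{eq:copb} and \eqref{eq:slide}, the tensor product of a $W$-module $M$ and a $U$-module $X$ is given by
\begin{equation}\label{eq:bMX}
b_{M\ot X}=f_X+b\gamma_X+\beta_M\gamma_X\delta_X,\qquad\text{where }\ \beta_M\gamma_X\delta_X=e_X\Phi_{M\ot X}.
\end{equation}

\subsection{The classification}
\begin{thm}\label{thm:class}
Let $B\subseteq U$ be a right coideal subalgebra with $A=B\cap H\subseteq H_0$. The following are equivalent:
\begin{enumerate}
\item $B\cap P^+=A$ and $V\subseteq B+P^+$.
\item $B=B_{\varphi,s}$ for a boundary datum $(A,\varphi)$ and an admissible $s$.
\end{enumerate}
In this case $(\varphi,s)$ is unique, $\kappa:B\to W$ is an isomorphism, and
\begin{enumerate}
\item[(3)] multiplication $B\ot_AP^+\to U$ is bijective.
\end{enumerate}
If $H$ is faithfully flat as a left $A$-module, then (3) implies (1). Every boundary datum with an admissible $s$ occurs.
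\end{thm}
\begin{proof}
By Theorem \ref{thm:rel}(2) for $M=\field$, admissible functionals $s$ correspond to characters $\chi$ of $W$ extending $\vep|_A$. By \eqref{eq:copb} we then have $\iota_\chi(W)=B_{\varphi,s}$.

Let $B=\iota_\chi(W)$. By Proposition \ref{prop:char}, every $x\in B[n]$ lies in $\psi\kappa(x)+U^-_{<n}P^+$. By Theorem \ref{thm:PBW}, the map $\psi\kappa:B[n]\to U_n^-A$ is an isomorphism of right $A$-modules. This proves (1) and (3) for $B$, and the last assertion.

Assume (1) and set $C=\kappa(B)$. Since $B[1]\cap P^+=0$, we have $C\cap H_0V^+=0$. By Lemma \ref{lem:psi}, the map $\psi$ embeds $C$ into $U^-A$. The weight one part of an element of $B\cap(v+P^+)$ again lies in $B\cap(v+P^+)$, so $\psi(C[1])=VA$. Thus $C[1]$ is the graph of a map $\varphi:VA\to V^+H_0$. The argument at the end of Lemma \ref{lem:psi}, applied in bidegree $(0,1)$, shows that $\varphi$ takes values in $V^+A$.

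The space $C[1]$ is an $A$-bimodule. It is also an $H$-comodule, by projecting the second leg of $\Delta$ to bidegree $(0,0)$. Hence $(A,\varphi)$ is a boundary datum, and $W\subseteq C$. As $\psi(W)=U^-A$, we get $C=W$. Proposition \ref{prop:char} now gives (2) and uniqueness.

Finally, assume (3) and faithful flatness. Then $P^+$ is faithfully flat over $A$. Put $B_n=B\cap U^-_{\le n}P^+$ and $Q_n=U/U^-_{\le n}P^+$. The space $B_n$ is the kernel of the right $A$-linear map $B\to B\ot Q_n$ induced by $\Delta$. Apply $-\ot_AP^+$ and use the isomorphism
\[
(B\ot Q_n)\ot_AP^+\to(B\ot_AP^+)\ot Q_n,\quad(x\ot q)\ot y\mapsto(x\ot y_{(1)})\ot qy_{(2)}.
\]
This gives $B_n\ot_AP^+\cong U^-_{\le n}P^+$. For $n=0$ we obtain $B_0=A$. If $x\in B_1$ has leading term $\sum v_ly_l$ for a basis $\{v_l\}$ of $V$ and $y_l\in P^+$, then applying $v_l^*\ot\vep$ to the second leg of $\Delta(x)$ gives $y_l\in B_0$. So $B_1/B_0\subseteq VA$, and equality holds after tensoring with $P^+$. Hence $B_1/B_0=VA$, which proves (1).
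\end{proof}

\section{The quasi $K$-matrix}

\subsection{The Fock space}
Let $\cF=\Bf(V)$, with $f$ given by right multiplication and with $\delta=-\Delta_{1,n-1}$ on $\Bf_n$. By the braided Leibniz rule, $\cF$ is a triple of type $(0,1)$. It is generated from $1\in\Bf_0$ by $f$, and $\delta_n=(-1)^n\Delta_{n,\bullet}$.

Let $N$ be a vector space. A \emph{$\delta$-series} is a family of operators $\sum_nz_n\delta_n$ on $N\ot Y$, where $Y$ runs over the triples with locally nilpotent $\delta$, and the linear maps $z_n:N\ot\Bf_n\to N$ do not depend on $Y$. Products of $\delta$-series are $\delta$-series, and those with $z_0=\id$ are invertible. A $\delta$-series is determined by its value at $Y=\cF$, since its component $N\ot\Bf_n\to N\ot\Bf_0$ is $(-1)^nz_n$.

For a $W$-module $M$ we define the \emph{quasi $K$-matrix}
\begin{equation}\label{eq:Theta}
\Theta_{M,Y}=\sum_{n\ge0}(-1)^na_n\delta_n\in\operatorname{End}_A(M\ot Y).
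\end{equation}
A $U$-module $X$ is a module over the Wick algebra of $(H_0,0)$, with $a_n=f^n$. In this case \eqref{eq:Theta} is the quasi $R$-matrix $\Theta^R_{X,Y}=\sum_n(-1)^nf_X^n\delta_n$. By Theorem \ref{thm:rel}, we may thus write $\Theta=(\psi^{-1}\ot\id)(\Theta^R)$, a sum over dual bases.

\subsection{The intertwiner property}
For a pair $(M,b)$ and a triple $Y$ of type $(p',1)$, define $b_{M\ot Y}$ by \eqref{eq:bMX} and set
\[
\bar b_{M\ot Y}=f_Y+p'(b\gamma'_Y+\beta_M\delta_Y\gamma'_Y).
\]

\begin{thm}\label{thm:quasiK}
\begin{enumerate}
\item Let $M$ be a $W$-module and let $Y$ be a triple of type $(p',1)$ with locally nilpotent $\delta$. Then
\begin{equation}\label{eq:int}
\Theta_{M,Y}\,\bar b_{M\ot Y}=b_{M\ot Y}\,\Theta_{M,Y}.
\end{equation}
\item Let $b:M\ot V\to M$ be any $A$-linear map. Suppose that a $\delta$-series $L$ with constant term $\id$ satisfies \eqref{eq:int} for all $Y\in\cO$. Then $M$ is a $W$-module and $L=\Theta$.
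\end{enumerate}
\end{thm}
For $M=\field$ and $b=s$, the map $b_{M\ot Y}$ is the action of the generators of $B_{\varphi,s}$. This case gives the equivalence in Theorem C.
\begin{proof}
(1) By \eqref{eq:D} we have
\[
\Theta f-f\Theta=p'\sum_{n\ge1}(-1)^na_nm\,\delta_{n-1}\gamma'-\sum_{n\ge1}(-1)^na_nm\,\gamma\delta_{n-1}.
\]
By \eqref{eq:W2} and $\Delta_{1,n-2}\delta_{n-1}=\delta_{n-2}\delta$, the first sum is $-\Theta(b\gamma'+\beta_M\delta\gamma')$. By \eqref{eq:W1} and $\Delta_{n-2,1}\delta_{n-1}=\delta\delta_{n-2}$, the second is $-(b\gamma+\beta_M\gamma\delta)\Theta$.

(2) Write $L=\sum z_n\delta_n$. By \eqref{eq:D} the assumption reads
\[
\sum_{n\ge1}z_nm(\delta_{n-1}\gamma'-\gamma\delta_{n-1})+L(b+\beta_M\delta)\gamma'=(b\gamma+\beta_M\gamma\delta)L.
\]
This involves only the action of $P^+$ on $Y$. The modules $U/UU^+_l$ lie in $\cO$ and contain $P^+/P^+U^+_l$. Hence the equation holds with coefficients in each of these quotients of $P^+$. They are graded by weight, and the coefficients of $\delta,\gamma,\gamma'$ have weights $0,1,-1$. The part of weight one is
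\[
-\sum_{n\ge1}z_nm\,\gamma\delta_{n-1}=(b\gamma+\beta_M\gamma\delta)L.
\]
It holds on every locally nilpotent $P^+$-module, and so on $\cF$. Its component $M\ot\Bf_{n-1}\ot V\to M\ot\Bf_0$ says that the maps $(-1)^nz_n$ satisfy \eqref{eq:W1}. Thus $a_n=(-1)^nz_n$ factors through $\Bf_n$, and Theorem \ref{thm:rel} applies.
\end{proof}

For the quasi $R$-matrix, \eqref{eq:int} becomes the first of the identities
\begin{align}
\Theta^R(f_Y+p'f_X\gamma'_Y)&=(f_Y+f_X\gamma_Y)\Theta^R&&\text{if $Y$ has type }(p',1),\label{eq:Rf}\\
\Theta^R(\delta_X+p\gamma_X\delta_Y)&=(\delta_X+\gamma'_X\delta_Y)\Theta^R&&\text{if $X$ has type }(1,p).\label{eq:Rd}
\end{align}
The second follows from \eqref{eq:F}, which gives $\delta_X\Theta^R-\Theta^R\delta_X=-\gamma'_X\delta_Y\Theta^R+p\Theta^R\gamma_X\delta_Y$. The operator $\Theta^R_{X,Y}$ is defined and invertible as soon as $f_X$ or $\delta_Y$ is locally nilpotent, and both computations hold in that generality.

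\subsection{The coproduct of the quasi $K$-matrix}
\begin{prop}\label{prop:cocycle}
For every $W$-module $M$ and all $X,Y\in\cO$ we have
\[
\Theta_{M,X\ot Y}\,\Theta^R_{X,Y}=\Theta_{M\ot X,Y}\,\Theta_{M,X}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:tensor} both sides are $\delta$-series in $Y$, so we may take $Y=\cF$. Then $X\ot\cF$ has type $(0,1)$. Equations \eqref{eq:tensor}, \eqref{eq:slide} and \eqref{eq:bMX} give $b_{M\ot(X\ot\cF)}=b_{(M\ot X)\ot\cF}$. By \eqref{eq:int} and \eqref{eq:Rf} with $p'=0$, each side $L$ satisfies $Lf_\cF=b_{M\ot X\ot\cF}L$. On $M\ot X\ot1$ both sides equal $\Theta_{M,X}$. Since $f_\cF$ generates $\cF$ from $1$, they agree everywhere.
\end{proof}

\section{The universal $K$-matrix}

\subsection{The $K$-matrix of the base}\label{sec:base}
Let $\cC$ be a braided monoidal category of $H$-modules, and let $\cM$ be a right $\cC$-module category of $A$-modules. The objects may carry extra structure, such as a grading. Precisely, $\cC$ and $\cM$ are linear abelian categories with direct sums, equipped with exact faithful functors to modules which respect direct sums and tensor products. Assume that $V$ and $V^+$ are dual objects of $\cC$ via $\lambda$, and that
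\[
\gamma_X=c_{X,V},\qquad\gamma'_X=c_{V,X}^{-1}\qquad(X\in\cC).
\]
Let $\theta$ be a linear braided autoequivalence of $\cC$, whose tensor structure we suppress. A \emph{$\theta$-twisted universal $K$-matrix} is a natural isomorphism $\kk_{M,X}:M\ot X\to M\ot X^\theta$ in $\cM$ with
\begin{equation}\label{eq:k}
\kk_{M\ot X,Y}=c_{Y^\theta,X}\,\kk_{M,Y}\,c_{X,Y},\qquad\kk_{M,X\ot Y}=\kk_{M,X}\,\kk_{M\ot X,Y},
\end{equation}
compare \cite{K20,AV}. We fix such a $\kk$ and an isomorphism $V^\theta\cong V^+$, and we assume that
\begin{equation}\label{eq:Phik}
\Phi_M=\kk_{M,V}\qquad(M\in\cM).
\end{equation}
Note that \eqref{eq:Phi} is then the first identity in \eqref{eq:k} for $Y=V$.

In this section all triples and their structure maps lie in $\cC$, and all $W$-modules and their structure maps lie in $\cM$. For triples $X,Y$ with $f_X$ or $\delta_Y$ locally nilpotent, set
\[
R_{X,Y}=c_{X,Y}(\Theta^R_{X,Y})^{-1}:X\ot Y\to Y\ot X.
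\]
By naturality, conjugation by $c_{X,Y}$ acts as follows:
\begin{equation}\label{eq:conj}
f_Y\mapsto f_Y\gamma_X,\quad f_X\gamma'_Y\mapsto f_X,\quad\delta_X\mapsto\gamma'_Y\delta_X,\quad\gamma_X\delta_Y\mapsto\delta_Y.
\end{equation}
Hence $R_{X,Y}$ is $U$-linear for $U$-modules $X,Y$, by \eqref{eq:Rf} and \eqref{eq:Rd}. It is the usual braiding of Yetter--Drinfeld modules over $\Bf(V)$ in $\cC$, with action $f$ and coaction generated by $\partial$. Indeed, the antipode of $\Bf_n$ is $(-1)^nc_{w_0}$, and so $(\Theta^R)^{-1}=\sum f^nc_{w_0}\delta_n$.

\subsection{Extending $\theta$ to the double}
For a triple $Y$ define $Y^\sigma$ to be $Y^\theta$ with the maps
\[
e^\sigma=f^\theta,\qquad f^\sigma=(\lambda\ot1)(1\ot\delta^\theta)\gamma_{Y^\theta}.
\]
The map $\delta^\sigma$ is determined by $e^\sigma$ as in Section \ref{sec:setting}.

\begin{lem}\label{lem:sigma}
Let $Y$ be a triple of type $(p',p)$.
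\begin{enumerate}
\item $Y^\sigma$ is a triple of type $(p,p')$. If $\delta$ is locally nilpotent, then so is $f^\sigma$.
\item For every $W$-module $M$, conjugation by $\kk_{M,Y}$ acts by
\[
b\gamma'_Y\mapsto b\gamma_{Y^\theta},\qquad\beta_M\delta\gamma'_Y\mapsto f^\sigma,\qquad f\mapsto\beta_M\gamma_{Y^\theta}\delta^\sigma .
\]
\item For $X,Y\in\cO$, the map $J_{X,Y}=\theta(\Theta^R_{X,Y})^{-1}$ is an isomorphism of $U$-modules $(X\ot Y)^\sigma\to X^\sigma\ot Y^\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\gamma,\gamma'$ for the half-braidings at $Y^\theta$. Put $\ell=(\lambda\ot1)(1\ot\delta^\theta)$, so that $f^\sigma=\ell\gamma$ and $\delta^\sigma=\gamma'\partial^\sigma$. Apply $\theta$ to \eqref{eq:cross} and transpose both copies of $V^+$. This gives
\[
(\ell\ot1)(1\ot\partial^\sigma)-\partial^\sigma\ell=p'(\gamma')^{-1}-p\gamma^{-1}.
\]
Multiply by $\gamma'$ on the left and by $\gamma$ on the right. By naturality the first term becomes
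\[
(1\ot\ell)(c^{-1}\ot1)(1\ot\gamma')(\gamma\ot1)(1\ot c)(\partial^\sigma\ot1).
\]
Naturality of $\gamma$ with respect to $\gamma'$ reduces the four middle factors to $(1\ot\gamma)(\gamma'\ot1)$. Thus $f^\sigma\delta^\sigma-\delta^\sigma f^\sigma=p'\gamma-p\gamma'$, as required.

The map $e^\sigma$ satisfies the Nichols relations because $\theta$ is braided. The iterate $\ell^n$ is the transpose of $(\delta^\theta)^n$, and the symmetrizers of $V$ and $V^+$ in $\cC$ are transposes of each other. So $\ell^n$ vanishes on $I_n\ot Y^\theta$. The remaining claims follow from $(f^\sigma)^n=\ell^nc_{w_0}\gamma^n$.

(2) By \eqref{eq:k} we have $\kk_{M\ot V,Y}\gamma'_Y=\gamma_{Y^\theta}\kk_{M,Y}$. Naturality with respect to $b$ gives the first formula. Naturality, \eqref{eq:Phik} and \eqref{eq:k} give $\kk_{M,Y}\beta_M=\lambda\,\kk_{M\ot V,V\ot Y}$. Hence
\[
\kk_{M,Y}\beta_M\delta\gamma'_Y=\lambda\delta^\theta\kk_{M\ot V,Y}\gamma'_Y=f^\sigma\kk_{M,Y}.
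\]
Finally, $\kk_{M,Y}f=f^\theta\kk_{M,Y\ot V}=e^\sigma\Phi_{M\ot Y^\theta}\kk_{M,Y}$, and \eqref{eq:bMX} gives the third formula.

(3) By \eqref{eq:Rf} and \eqref{eq:Rd}, the map $(\Theta^R)^{-1}$ identifies $X\ot Y$ with the triple with structure maps $f_Y+f_X\gamma'_Y$ and $\delta_X+\gamma_X\delta_Y$. Apply $\sigma$ to this triple. Its map $e$ is $e_Y^\sigma+e_X^\sigma\gamma^+_{Y^\theta}$. By naturality of $c_{X^\theta,-}$ with respect to $\lambda$, its map $f$ is $f_X^\sigma\gamma_{Y^\theta}+f_Y^\sigma$. So it equals $X^\sigma\ot Y^\sigma$.
\end{proof}

\subsection{The induction theorem}
\begin{thm}\label{thm:K}
For every $W$-module $M$ and every $Y\in\cO$, the map
\[
K_{M,Y}=\kk_{M,Y}\,\Theta_{M,Y}^{-1}:M\ot Y\to M\ot Y^\sigma
\]
is a natural isomorphism of $W$-modules. For every $U$-module $X$ we have
\begin{equation}\label{eq:K1}
K_{M\ot X,Y}=R_{Y^\sigma,X}\,K_{M,Y}\,R_{X,Y}.
\end{equation}
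If $X\in\cO$, then moreover
\begin{gather}
J_{X,Y}\,K_{M,X\ot Y}=K_{M,X}\,K_{M\ot X,Y},\label{eq:K2}\\
K_{M,X}\,R_{Y^\sigma,X}\,K_{M,Y}\,R_{X,Y}=R_{Y^\sigma,X^\sigma}\,K_{M,Y}\,R_{X^\sigma,Y}\,K_{M,X}.\label{eq:RE}
\end{gather}
\end{thm}
\begin{proof}
Naturality is clear, and $W$-linearity follows from \eqref{eq:int} and Lemma \ref{lem:sigma}(2). Equation \eqref{eq:K2} follows from Proposition \ref{prop:cocycle}, naturality of $\kk$, and \eqref{eq:k}. Naturality with respect to the $W$-linear map $K_{M,X}$ gives
\[
K_{M,X}K_{M\ot X,Y}=K_{M\ot X^\sigma,Y}K_{M,X}.
\]
So the reflection equation \eqref{eq:RE} follows from \eqref{eq:K1}, which remains to be proved.

For $Z\in\cC$ put $D_Z=\kk_{M,Y}c_{Z,Y}$. By \eqref{eq:k}, equation \eqref{eq:K1} is equivalent to $\Theta_{M\ot X,Y}=L$, where
\begin{equation}\label{eq:L}
L=\Theta^R_{X,Y}\cdot\big(c_{X,Y}^{-1}\Theta_{M,Y}c_{X,Y}\big)\cdot\big(D_X^{-1}\Theta^R_{Y^\sigma,X}D_X\big).
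\end{equation}
We claim that all three factors are $\delta$-series in $Y$ with constant term $\id$. This is clear for the first, and the second is $\sum(-1)^na_nc_{X,\Bf_n}\delta_n$. For the third, Lemma \ref{lem:sigma}(2) and \eqref{eq:conj} give
\[
D_Z^{-1}f^\sigma D_{V\ot Z}=\beta_M\gamma_Z\delta_Y .
\]
The $n$-th term of the third factor is, up to sign, the map $\delta_n$ of $X$ followed by $n$ operators of this form. This proves the claim, and so we may take $Y=\cF$.

We conjugate $b_{M\ot X\ot Y}$ successively by the factors of
\[
L^{-1}=D_X^{-1}(\Theta^R_{Y^\sigma,X})^{-1}K_{M,Y}R_{X,Y}.
\]
By \eqref{eq:Rf} with $p'=0$, by \eqref{eq:Rd} with $p=1$, and by \eqref{eq:conj}, the map $R_{X,Y}$ transforms $f_{X\ot Y}$ into $f_Y\gamma_X$ and $\delta_{X\ot Y}$ into $\delta_Y+\gamma'_Y\delta_X$. In view of \eqref{eq:bMX} and \eqref{eq:slide}, it transforms $b_{M\ot X\ot Y}$ into
\[
b_{M\ot Y}\gamma_X+\beta_{M\ot Y}\gamma_X\delta_X .
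\]
Next, $\Theta_{M,Y}^{-1}$ transforms $b_{M\ot Y}$ into $f_Y$ by \eqref{eq:int}. By Lemma \ref{lem:sigma}(2) and the naturality of $\beta$, conjugation by $K_{M,Y}$ therefore produces
\[
\beta_M\gamma_{Y^\theta}\delta^\sigma\gamma_X+\beta_{M\ot Y^\theta}\gamma_X\delta_X=\beta_M\gamma_{Y^\theta\ot X}(\delta^\sigma+\gamma'_{Y^\theta}\delta_X).
\]
The triple $Y^\sigma$ has type $(1,0)$. So by \eqref{eq:Rd}, conjugation by $(\Theta^R_{Y^\sigma,X})^{-1}$ removes the last summand and leaves $\beta_M\gamma_{Y^\theta}\delta^\sigma\gamma_X$. Finally, $D_X^{-1}$ transforms this into $f_Y$, by Lemma \ref{lem:sigma}(2) and \eqref{eq:conj}.

Thus $Lf_\cF=b_{M\ot X\ot\cF}L$. By \eqref{eq:int} the operator $\Theta_{M\ot X,\cF}$ satisfies the same equation. Both are the identity on $M\ot X\ot1$, and so they are equal.
\end{proof}

\subsection{Invertible module categories}\label{sec:inv}
Let $H_0$ be any quasitriangular Hopf algebra and let $V$ be a finite dimensional $H_0$-module. Take $H=H_0\ot\field[t^{\pm1}]$ as in Section \ref{sec:setting}. Let $\cC$ consist of all $H_0$-modules, with $t$ acting as $1$, and let $\cM$ consist of all $A$-modules. Given $\theta$, $\kk$ and $V^\theta\cong V^+$, formula \eqref{eq:Phik} for $M=A$ defines a boundary datum. The element $t$ is central in $U$, and we put $\overline U=U/(t-1)$.

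Suppose now that $H_0$ and $\Bf(V)$ are finite dimensional. Let $\cZ$ and $\cN$ be the categories of finite dimensional $\overline U$-modules and $W$-modules. The braiding $R$ and its reverse give two tensor functors
\[
\alpha^\pm:\cZ\to\operatorname{End}_\cZ(\cN),\qquad X\mapsto-\ot X.
\]
An exact module category is invertible if one of them, equivalently each of them, is an equivalence \cite{DN13}. We choose the signs so that \eqref{eq:K1} says that $K$ is an isomorphism $\alpha^+(Y)\cong\alpha^-(Y^\sigma)$.

\begin{thm}\label{thm:inv}
Let $\field$ be algebraically closed of characteristic zero, and let $H_0$ be factorizable. Then $\cN$ is an indecomposable, exact and invertible module category over $\cZ$, with $\alpha^+\cong\alpha^-\circ\sigma$.
\end{thm}
\begin{proof}
As a $\overline U$-comodule, $\Heis$ is isomorphic to $\overline U$. Taking the part of $\Delta(x)$ whose second leg has maximal total degree, as in Proposition \ref{prop:char}, shows that every nonzero $\overline U$-subcomodule of $W$ meets $A$. A coideal subalgebra of a finite dimensional Hopf algebra has no nonzero proper costable right ideals \cite[Theorem 6.1]{Sk}. Hence $W$ has none. By \cite[Propositions 1.18 and 1.20]{AM}, this implies that $\cN$ is exact and indecomposable.

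The category $\cZ$ consists of the Yetter--Drinfeld modules over a Hopf algebra in a nondegenerate braided finite tensor category. It is therefore nondegenerate \cite[Theorem 6.2]{Sh}, so its Drinfeld center is $\cZ\boxtimes\cZ^{\mathrm{rev}}$. This is also the center of $\operatorname{End}_\cZ(\cN)$, and the forgetful functor from the center is surjective \cite[Sections 7.13 and 7.16]{EGNO}. Thus every module endofunctor of $\cN$ is a subquotient of some
\[
\alpha^+(X)\alpha^-(Y)\cong\alpha^-(X^\sigma)\alpha^-(Y).
\]
So $\alpha^-$ is surjective. Its source and target have the same Frobenius--Perron dimension, and hence it is an equivalence \cite[Sections 6.3 and 7.16]{EGNO}.
\end{proof}
For braided fusion categories and $\sigma=\id$, the analogue of the last step is contained in \cite[Proposition 4.17]{DN21}.

\section{Examples}

\subsection{Nichols algebras of diagonal type}
We use the notation of \cite{KY20}, with a symmetric bicharacter $\chi$ on $\Z^n$ and an involution $\tau$. Grade $H=\field[\Z^n]$ by height, let $V$ be spanned by the $F_i$, and put
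\[
\gamma(x\ot F_i)=F_i\ot K_i^{-1}x,\quad\gamma'(x\ot F_i)=F_i\ot K_ix,\quad\delta(x)=\sum_iF_i\ot E_ix.
\]
Then $U=U(\chi)_{\max}$. The boundary datum $A=H_\theta$, $\varphi(F_i)=c_iE_{\tau(i)}K_i^{-1}$ gives the coideal subalgebra $B_{\mathbf c}=B_{\varphi,0}$ of \cite{KY20}.

Let $\cC$ and $\cM$ consist of the spaces graded by $\Z^n$ and $\Z^n/(1+\tau)\Z^n$, and let $\theta$ regrade by $-\tau$. On $M_\mu\ot X_\nu$ set $\kk=\chi(\mu,\nu-\tau\nu)\omega(\nu)$, where
\[
\omega(\nu+\nu')=\omega(\nu)\omega(\nu')\chi(\nu,\nu'-\tau\nu').
\]
Then \eqref{eq:k} holds. If all $c_i$ are nonzero, the values $\omega(-\alpha_i)$ can be chosen to satisfy \eqref{eq:Phik}. So Theorem \ref{thm:K} gives a universal $K$-matrix for the star product for all nonzero parameters.

The linear term $s$ can remove obstructions. Let $n=2$, $\tau=\id$ and $q_{11}=q_{22}=-1$, with $q_{12}$ not a root of unity. This is the all-odd diagram of $\mathfrak{sl}(2|1)$, and the defining relations are $F_1^2=F_2^2=0$. By \eqref{eq:scalar}, the functional $s$ is admissible if and only if $s(F_i)^2=\beta_\field(F_i\ot F_i)$ for $i=1,2$. For $s=0$ this forces $c_1=c_2=0$, in agreement with \cite[Section 3.3]{KY20}. Over an algebraically closed field, however, every pair $(c_1,c_2)$ occurs for a suitable $s$.

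\subsection{Self-dual modules over ribbon Hopf algebras}
In the setting of Section \ref{sec:inv}, let $H_0$ be a ribbon Hopf algebra, not necessarily finite dimensional, with twist $\vartheta$. Take $A=H_0$, $\theta=\id$ and
\[
\kk_{M,X}=\vartheta_{M\ot X}(\vartheta_M^{-1}\ot1)=c_{X,M}c_{M,X}(1\ot\vartheta_X).
\]
The second expression gives the first identity in \eqref{eq:k}, and the first expression gives the second identity. Hence every self-dual finite dimensional module $V$ yields a comodule algebra $W\cong\Bf(V)\ot H_0$ with a universal $K$-matrix. No knowledge of the relations of $\Bf(V)$ is required.

\subsection{Fomin--Kirillov algebras}
Let $\field=\mathbb C$ and $n\ge3$. Let $H_0$ be the Drinfeld double of the symmetric group $S_n$, which is ribbon and factorizable. Let $V$ be the Fomin--Kirillov module, with basis $x_u$ indexed by the transpositions $u$. It is induced from a real character of the centralizer of an involution, so it is self-dual. Thus Theorems \ref{thm:PBW} and \ref{thm:K} apply for all $n$. For $n=3,4,5$ the Nichols algebra is the Fomin--Kirillov algebra, of dimension $12$, $576$ and $8294400$ respectively \cite{FK,HS}. In these cases Theorem \ref{thm:inv} produces an invertible module category over its double.

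No $s$ is admissible here. Indeed, $A$-linearity forces $s=0$. The relation $x_u^2=0$ holds in $\Bf(V)$, since $c(x_u\ot x_u)=-x_u\ot x_u$. On the other hand $\beta_\field(x_u\ot x_u)\neq0$, because the self-duality pairs $x_u$ with itself. So $W$ has no character extending the counit of $A$, although it carries a universal $K$-matrix.

\end{document}
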